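# The Pontryagin obstruction for quadratic Lie algebroids of every degree, and its exact range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng proved that a quadratic Lie 2-algebroid with injective $l_1$ has a CLWX-extension if and only if its first Pontryagin class in $H^5(M)$ vanishes. We observe that injectivity already forces the class to vanish, and we remove this hypothesis. We prove the extension theorem in every degree $n\ge2$, over any base Lie algebroid, and classify the extensions. We then determine exactly which classes in $H^{n+2}(M)$ occur as obstructions, for every closed manifold $M$, with no restriction on its fundamental group.

## 1. Introduction

Manifolds are connected, bundles have finite rank, and coefficients are real. We identify bundles with their sheaves of sections. We write $\Lambda V$ for the free graded-commutative algebra on $V$, and $\Lambda^kV$ for its part of polynomial degree $k$. Fix $n\ge2$.

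### Previous results

* **Degree 2.** Ševera and Bressler [Br] proved that a transitive quadratic Lie algebroid extends to a Courant algebroid exactly when its Pontryagin class in $H^4(M)$ vanishes (see also [PS]). Chen, Stiénon and Xu [CSX] treated regular anchors and classified the extensions.
* **Degree 3.** Sheng [Sh] proved the analogous criterion for the CLWX 2-algebroids of [LS], assuming $l_1$ injective. That paper gives no example with nonzero class.
* **Any degree.** Kotov and Strobl [KS] attach a class in $H^{n+2}(M)$ to a locally trivial Q-bundle with symplectic fibres of degree $n$ (see also [FRS]). Twisted shifted cotangent bundles appear in [Še], and Cueca [Cu] describes the symplectic Q-structures on $T^*[n]A[1]$.

I know of no general extension theorem for $n\ge3$ beyond Sheng's, and of no determination of the classes that occur.

### Definitions

Let $B\to M$ be a Lie algebroid, with cochain algebra $(\Omega,d)$ and cohomology $H(B)$. The main case is $B=TM$.

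A *paired bundle* is a graded bundle $V=V^1\oplus\dots\oplus V^{n-1}$ with a perfect pairing that has the degree and symmetry of a Poisson bracket of degree $-n$. The pairing extends to an $\Omega$-bilinear Poisson bracket on $\mathcal A=\Omega\otimes\Lambda V$.

A **quadratic Lie $(n-1)$-algebroid over $B$** is such an $\mathcal A$ with a square-zero Poisson derivation $Q$ of degree 1 extending $d$. Isomorphisms are isomorphisms of dg Poisson $\Omega$-algebras; they need not preserve $V$. For $B=TM$ we recover the objects of Bressler ($n=2$) and Sheng ($n=3$, see §4).

The *curvature* $F\in(\Omega\otimes V)^{n+1}$ is defined by requiring $\{F,v\}$ to be the $\Omega$-component of $Qv$ for all $v\in V$. Put
$$P=\tfrac12\{F,F\}\in\Omega^{n+2}.$$

A symplectic NQ-manifold of degree $n$ is given by its function algebra $C$, a nondegenerate bracket of degree $-n$, and $\Theta\in C^{n+1}$ with $\{\Theta,\Theta\}=0$. It is **over $B$** if it comes with a dg algebra map $\Omega\to C$ that is the identity in degree 0, is fibrewise injective on $B^*$, and has Poisson-commutative image.

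If the anchor has constant rank, the manifold is canonically over the image of the anchor: take the subalgebra generated by all $f$ and $\{\Theta,f\}$ with $f\in C^\infty(M)$. Thus the transitive and regular cases are included.

The **ample algebroid** is the Poisson commutant of $\Omega$ in $C$. An **extension** of $\mathcal A$ is a symplectic NQ-manifold over $B$ together with an isomorphism from $\mathcal A$ to its ample algebroid.

### New results

**Theorem A.** *Let $n\ge2$ and let $B$ be any Lie algebroid.*

1. *Every ample algebroid is a quadratic Lie $(n-1)$-algebroid over $B$.*
2. *For every quadratic $\mathcal A$, the form $P$ is closed, and its class $p(\mathcal A)\in H^{n+2}(B)$ is an isomorphism invariant.*
3. *$\mathcal A$ has an extension if and only if $p(\mathcal A)=0$. In that case the isomorphism classes of extensions form a torsor over $H^{n+1}(B)$, and the automorphism group of each is the group of closed elements of $\Omega^n$.*

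Now let $B=TM$, and let $\mathcal P_n(M)\subset H^{n+2}(M)$ be the set of all classes $p(\mathcal A)$.

Put $\pi=\pi_1(M)$. Let $\Omega^{ss}$ be the sum of the finite-dimensional irreducible $\pi$-submodules of the de Rham algebra of the universal cover. It has a $\pi$-equivariant minimal Sullivan model $\varphi:(\Lambda U,d)\to\Omega^{ss}$ (see §5). Define
$$\mathcal D_n(M)=\{[\varphi(z)]: z\in\Lambda(U^{\le n})\text{ an invariant cocycle of degree }n+2\},$$
$$\mathcal T_n(M)=\sum_{q:M'\to M}q_*\big(H^1(M')\cdot H^{n+1}(M')\big).$$
The sum is over finite covers, and $q_*$ is the transfer.

**Theorem B.** *Let $M$ have the homotopy type of a finite complex. Then*
$$\mathcal P_n(M)=\begin{cases}H^{n+2}(M)& n\text{ even},\\ \mathcal D_n(M)+\mathcal T_n(M)& n\text{ odd}.\end{cases}$$

The hardest part is the upper bound for odd $n$. It has concrete consequences.

**Corollary C.** *Let $n$ be odd and $M$ as in Theorem B.*

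1. *Every class in $\mathcal P_n(M)$ vanishes on $\pi_{n+2}(M)$. If $\pi_1(M)$ is finite, every class vanishing on $\pi_{n+2}(M)$ lies in $\mathcal P_n(M)$.*
2. *Let $M$ be closed and oriented, of dimension $n+2$. Every quadratic Lie $(n-1)$-algebroid over $TM$ has an extension if and only if both of the following hold:*
   * *every finite cover of $M$ has $b_1=0$;*
   * *$H^j(M;L)=0$ for $2\le j\le n$ and every flat bundle $L$.*

For example, on a simply connected closed 5-manifold, every quadratic Lie 2-algebroid has a CLWX-extension exactly when $b_2=0$.

## 2. Symplectic N-manifolds

The constructions here adapt Roytenberg's minimal symplectic realization [Ro] to degree $n$. Write $\operatorname{ad}f=\{f,\cdot\}$.

**Lemma 1.** *Let $V$ be a paired bundle and let $K$ be $C^\infty(M)$ or $\Omega$. The Poisson centre of $K\otimes\Lambda V$ is $K$. Every $K$-linear Poisson derivation is $\operatorname{ad}f$ for a unique $f\in K\otimes\Lambda^{\ge1}V$.*

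*Proof.* The pairing identifies $K$-linear derivations with fibrewise polynomial 1-forms, and Poisson derivations with closed ones. The Euler field counting polynomial degree contracts the fibrewise de Rham complex onto $K$. ∎

**Lemma 2.** *Each paired bundle $W$ determines a symplectic N-manifold of degree $n$ with function algebra $C(W)\supset\Lambda W$. Every $C^\infty(M)$-linear Poisson isomorphism $\Lambda W_1\to\Lambda W_2$ extends uniquely to $C(W_1)\to C(W_2)$. Every symplectic N-manifold of degree $n$ is isomorphic to some $C(W)$.*

*Proof.* Take local coordinates $x^i$ and a frame of $W$ in which the pairing is constant. Let $\partial_i$ be the coordinate derivations that kill the frame. Adjoin generators $p_i$ of degree $n$ with $\operatorname{ad}p_i=\partial_i$ on $\Lambda W$ and $\{p_i,p_j\}=0$.

By Lemma 1, $f\mapsto\operatorname{ad}f|_{\Lambda W}$ is a bijection from elements of degree $n$ to Poisson derivations of $\Lambda W$ of degree 0. Hence Poisson isomorphisms extend uniquely on charts: $p_i$ must go to the element inducing the transported derivation. In particular the charts glue.

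Conversely, let $C$ be symplectic of degree $n$. By nondegeneracy, its generators have degree at most $n$, and the indecomposables of degrees $1,\dots,n-1$ form a paired bundle $W$. The subalgebra $C'$ generated in degrees less than $n$ is closed under the bracket, which is $C^\infty(M)$-bilinear on it.

Choose a splitting $C'\cong\Lambda W$. The bracket becomes a fibrewise bivector $b_0+b_1+\dots+b_{n-2}$, where $b_k$ has coefficients of polynomial degree $k$ and $b_0$ is the pairing. If $b_k$ is the first nonzero term with $k\ge1$, then $[b_0,b_k]=0$. The pairing identifies $[b_0,\cdot]$ with the fibrewise de Rham differential. So $b_k=[b_0,X]$ for a fibrewise vector field $X$ of degree 0 with coefficients of polynomial degree $k+1$. One of the automorphisms $\exp(\pm X)$ removes $b_k$. After finitely many steps, $C'\cong\Lambda W$ as Poisson algebras.

Locally, nondegeneracy gives generators $p_i$ of degree $n$ with $\{p_i,x^j\}=\delta_i^j$. By Lemma 1 we can correct them by elements of $\Lambda W$ so that they act as $\partial_i$. Then $\{p_i,p_j\}$ commutes with $\Lambda W$, so it vanishes. Thus $C\cong C(W)$. ∎

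For a paired bundle $V$, put $W=B^*\oplus V\oplus B$, with $B^*$ in degree 1 and $B$ in degree $n-1$. Write $C_V=C(W)$. It has local generators $x,\xi,v,\eta,p$, where $\xi\in B^*$, $\eta\in B$ and $\{\eta_a,\xi^b\}=\delta^b_a$. These coordinates show that
$$\Omega\ \text{ and }\ \mathcal A=\Omega\otimes\Lambda V\ \text{ are each other's commutants in }C_V.\tag{1}$$

**Lemma 3.**

(a) *Every Poisson $\Omega$-algebra isomorphism $g:\Omega\otimes\Lambda V_1\to\Omega\otimes\Lambda V_2$ extends to an isomorphism $C_{V_1}\to C_{V_2}$.*

(b) *The Poisson automorphisms of $C_V$ fixing $\mathcal A$ pointwise are the maps $\exp(\operatorname{ad}\beta)$ with $\beta\in\Omega^n$, and $\beta$ is unique.*

*Proof.* (a) Give $V_i$ filtration 1 and $\Omega^k$ filtration $2k$. The bracket lowers filtration by 2. So the leading part of $g$ is a bundle isometry $V_1\to V_2$, which extends by Lemma 2. We may therefore assume it is the identity.

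Then $g-1$ raises filtration, and so is nilpotent in each degree. By Lemma 1, $\log g=\operatorname{ad}\lambda$ with $\lambda\in\mathcal A^n$. On $C_V$ this derivation sends $p$ and $\eta$ into $\mathcal A$, so it is still locally nilpotent. Its exponential extends $g$.

(b) Let $g$ fix $\mathcal A$. Since $\operatorname{ad}\eta$ preserves $\mathcal A$, the element $\psi(\eta)=g\eta-\eta$ commutes with $\mathcal A$, and hence lies in $\Omega$. The relations $\{g\eta,g\eta'\}=0$ say that $\psi$, extended by zero on $\mathcal A$, is a Poisson derivation of $\Lambda W$. By Lemma 1 and (1), it equals $\operatorname{ad}\beta$ for a unique $\beta\in\Omega^n$. So $g=\exp(\operatorname{ad}\beta)$ on $\Lambda W$, and on $C_V$ by Lemma 2. Conversely, these maps fix $\mathcal A$ by (1). ∎

## 3. Proof of Theorem A

**Part 1.** Write $C=C(W)$ by Lemma 2. The subbundle $B^*\subset W^1$ is isotropic. Choose a dual isotropic subbundle $B\subset W^{n-1}$, and let $V=(B^*\oplus B)^\perp$. Then $C=C_V$, and the commutant of $\Omega$ is $\Omega\otimes\Lambda V$. The derivation $\operatorname{ad}\Theta$ preserves $\Omega$, hence also its commutant.

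**Part 2.** Give $x,\xi$ weight 0, give $v$ weight 1, and give $\eta,p$ weight 2. Changes of chart replace $p$ by combinations of $p$, $\xi\eta$ and $vv$, so weight is globally defined. The bracket has weight $-2$.

Locally write $d=\rho^i\partial_{x^i}+c^a\partial_{\xi^a}$ with $\rho^i,c^a\in\Omega$. By Lemma 1, $Q$ is the restriction to $\mathcal A$ of $\operatorname{ad}\Theta_Q$, where
$$\Theta_Q=\rho^ip_i+c^a\eta_a+\theta,\qquad\theta\in\Omega\otimes\Lambda^{\ge1}V.$$
By (1), two local choices differ by an element of $\Omega$. Neither has a component of weight 0, so they agree. Thus $\Theta_Q$ is global. Its component of weight 1 is $F$.

Since $Q^2=0$, the element $\frac12\{\Theta_Q,\Theta_Q\}$ commutes with $\mathcal A$. It therefore lies in $\Omega$ and equals its component of weight 0:
$$\tfrac12\{\Theta_Q,\Theta_Q\}=P.$$
Let $N$ be the weight operator. Then $N-2$ is a derivation of the bracket, so $-2P=\{\Theta_Q,(N-2)\Theta_Q\}$. The terms containing $p$ or $\eta$ have weight 2. Hence
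$$P=Q(\kappa),\qquad\kappa=(1-\tfrac12N)\Theta_Q\in\mathcal A^{n+1}.\tag{2}$$
This is a Chern–Simons transgression, as in [KS, FRS]. It gives $dP=0$.

By (1), the elements of $C_V^{n+1}$ inducing $Q$ are exactly the $\Theta_Q+H$ with $H\in\Omega^{n+1}$, and
$$\tfrac12\{\Theta_Q+H,\Theta_Q+H\}=P+dH.\tag{3}$$
An isomorphism $(\mathcal A',Q')\to(\mathcal A,Q)$ extends by Lemma 3(a), and carries $\Theta_{Q'}$ to some $\Theta_Q+H$. So $P'=P+dH$.

**Part 3.** By Part 1 and Lemma 3(a), every extension is isomorphic to some $(C_V,\Theta_Q+H)$ with the standard inclusion of $\mathcal A$. By (3), such a pair is an extension exactly when $dH=-P$. By Lemma 3(b), the isomorphisms between these extensions are the maps $\exp(\operatorname{ad}\beta)$ with $\beta\in\Omega^n$. Such a map replaces $H$ by $H-d\beta$. All the assertions follow. ∎

## 4. The case n = 3 in Sheng's language

Let $(A_{-1}\oplus A_0;\rho,l_1,l_2,l_3)$ be a transitive Lie 2-algebroid. Put $\mathcal G=\ker\rho$, and fix a perfect pairing, so that $A_{-1}=\mathcal G^*$. Sheng calls it quadratic if

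* $l_1$ is symmetric,
* each $l_2(x,\cdot)$ preserves the pairing, and
* $\langle l_3(x,y,u),v\rangle$ is skew in $u,v\in\mathcal G$.

A splitting $\sigma$ of $\rho$ writes its cochain algebra as $\Omega(M)\otimes\Lambda V$, with $V^1=\mathcal G^*$ and $V^2=A_{-1}^*$. The three conditions say that $Q$ is a derivation of the bracket on pairs of generators of degrees $(1,1)$, $(1,2)$ and $(2,2)$, respectively. Up to sign, the components of $F$ are
$$R(X,Y)=\sigma[X,Y]-l_2(\sigma X,\sigma Y),\qquad I(X,Y,Z)=-l_3(\sigma X,\sigma Y,\sigma Z).$$
These are Sheng's $R_\gamma$ and $I_\gamma$. So $P$ is his form $\langle R,I\rangle$, up to a universal sign.

If $l_1$ is injective, it is an isomorphism $\mathcal G^*\to\mathcal G$. The identities $\nabla l_1=0$ and $d_\nabla R=l_1I$ of [Sh, §3.1] then give
$$\langle R,I\rangle=\tfrac12\,d\langle R,l_1^{-1}R\rangle.$$
Thus **the obstruction always vanishes under Sheng's hypothesis**. In general it does not. On $S^2\times S^3$, take $\mathcal G=A_{-1}=\mathbb R$ with trivial connections, let $R$ and $I$ be the volume forms of the factors, and set the other structure maps to zero.

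By a *CLWX-extension* we mean a CLWX 2-algebroid with $E_0=A_0$ whose quotient by $\rho^*T^*M$ is the given quadratic Lie 2-algebroid. It is exact in Sheng's sense precisely when $l_1$ is injective. We prove the extension theorem directly in this language, so that no comparison of CLWX and graded structures is needed.

**Theorem A′.** *For every quadratic Lie 2-algebroid, the CLWX-extensions on $A_0^*\oplus A_0$ correspond bijectively to the $H\in\Omega^4(M)$ with $dH+\langle R,I\rangle=0$.*

*Proof.* We use the labels of [Sh, §2]. In a CLWX 2-algebroid, $E_{-1}=E_0^*$. Axioms (ii)–(v) say that the structure consists of an anchored skew bracket on $E_0$, a symmetric map $\partial:E_0^*\to E_0$, and a 4-form $h$ on $E_0$. If $\delta$ is the Cartan differential of the bracket and $L_x=[\iota_x,\delta]$, then
$$x\diamond m=L_xm,\qquad m\diamond x=-\iota_x\delta m,$$
and the ternary bracket is $h(x,y,z,\cdot)$. The Leibniz 2-algebra identities (a), (d), (f) become
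$$\partial L_xm=[x,\partial m],\qquad [x,[y,z]]+\text{c.p.}=\partial h(x,y,z,\cdot),\qquad\delta h=0.\tag{4}$$

The remaining identities follow from these. Replacing $x$ by $fx$ in the first equation gives $\partial\delta f=0$, that is, $\rho\partial=0$. Replacing $z$ by $fz$ in the second gives $\delta^2f=0$. Then (b) and (c) follow from the first equation and the symmetry of $\partial$. Identity (e₁) is the transpose of the second equation. Identities (e₂) and (e₃) follow from (e₁) using $m\diamond x=-L_xm+\delta\langle x,m\rangle$.

For an extension, the bracket must be $l_2$, the map $\partial$ must be $m\mapsto l_1(m|_{\mathcal G})$, and
$$h(x,y,z,u)=\langle l_3(x,y,z),u\rangle\qquad(u\in\mathcal G).$$
By the third invariance condition such forms $h$ exist. They are parametrized by $H=\sigma^*h$.

The first two equations of (4) are now Lie 2-algebroid axioms. The Jacobiator identity for $l_3$ says that $\iota_u\delta h=0$ for $u\in\mathcal G$. So only $\sigma^*\delta h=0$ remains. Substituting $[\sigma X,\sigma Y]=\sigma[X,Y]-R(X,Y)$ in Cartan's formula gives $\sigma^*\delta h=dH+\langle R,I\rangle$. ∎

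## 5. Realizing classes

From now on $B=TM$, and $M$ has the homotopy type of a finite complex.

A *transitive algebroid* means a dg algebra $\Omega\otimes\Lambda V$ whose differential extends $d$, where $V$ is a bundle in degrees $1,\dots,n-1$. No pairing is required. It *kills* a class of $M$ if that class becomes exact in it. Let $\mathcal K\subset H(M)$ be the set of classes killed by some transitive algebroid.

**Proposition 4.** $\mathcal P_n(M)=\mathcal K^{n+2}$.

*Proof.* One inclusion is (2). Conversely, suppose that $c\in\Omega^{n+2}$ equals $Q_0u$ in a transitive algebroid $(\Omega\otimes\Lambda Y,Q_0)$.

The shifted cotangent bundle $T^*[n]$ of this graded manifold has function algebra $C_V$, where $V^j=Y^j\oplus(Y^{n-j})^*$. Let $\Theta_0$ be the Hamiltonian of the cotangent lift of $Q_0$, and put $\Theta=\Theta_0+u$. Then $\frac12\{\Theta,\Theta\}=Q_0u=c$.

The derivation $\operatorname{ad}\Theta$ restricts to $d$ on $\Omega$, so it preserves $\mathcal A=\Omega\otimes\Lambda V$. It squares to zero there, because $c$ is central in $\mathcal A$. By (3), $p(\mathcal A)=[c]$. ∎

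**Lemma 5.** *$\mathcal K$ is an ideal containing $H^{2k}(M)$ for all $k>0$. Transfers from finite covers send killed classes to killed classes.*

*Proof.* The tensor product over $\Omega$ of two transitive algebroids kills whatever either kills. So $\mathcal K$ is an ideal.

Chern characters of complex vector bundles span the even cohomology. Their components of positive degree are killed by the Atiyah algebroids of the frame bundles, via Chern–Simons forms.

Given a finite cover $q:M'\to M$ and $\mathcal A'=\Omega(M')\otimes\Lambda V'$, form $\mathcal A=\Omega\otimes\Lambda(q_*V')$. Locally this is the tensor product over the sheets, so it is a transitive algebroid. Summation over the sheets is a chain map $\mathcal A'\to\mathcal A$ extending $q_*$. ∎

This proves Theorem B for even $n$, and $\mathcal T_n\subset\mathcal P_n$ for odd $n$.

### Equivariant models

The de Rham algebra with semisimple coefficients is the model of pro-algebraic homotopy theory [KPT, Pr]. We need only the following elementary facts about it.

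Call a $\pi$-module *semisimple* if it is a sum of finite-dimensional irreducibles. By Chevalley's theorem, tensor products of semisimple modules are semisimple in characteristic zero.

For a dg algebra $T=\Omega\otimes\Lambda V$, let $T^{ss}$ be the largest semisimple submodule of its sections over the universal cover $\widetilde M$. This is a dg algebra with $(T^{ss})^\pi=T$. For an irreducible module $L$, viewed also as a flat bundle,
$$\operatorname{Hom}_\pi(L,T^{ss})=T\otimes L^*.\tag{5}$$

We have $H^0(\Omega^{ss})=\mathbb R$. The usual construction of a minimal Sullivan model [Su, FHT] only requires choosing linear sections, and semisimplicity lets us choose them equivariantly. This gives an equivariant quasi-isomorphism $\varphi:\Lambda U\to\Omega^{ss}$ with $U=U^{\ge1}$ semisimple. Any such choice will do.

**Lemma 6.** *If a minimal Sullivan algebra $\Lambda X$ has $H^j=0$ for $2\le j\le n$, then $X^{\le n}=X^1$ and $H^{\ge2}(\Lambda X^1)=0$.*

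*Proof.* The map $H^2(\Lambda X^1)\to H^2(\Lambda X)$ is injective, so $H^2(\Lambda X^1)=0$. Hence $\Lambda X^1$ is the 1-minimal model of the square-zero algebra $\mathbb R\oplus H^1$. This is the cochain algebra of the cofree conilpotent Lie coalgebra on $H^1$, the standard model of a wedge of circles. Its cohomology is $\mathbb R\oplus H^1$. (For infinite-dimensional $H^1$, take a direct limit.)

Let $j\ge2$ be least with $X^j\ne0$. By the Sullivan filtration, some nonzero $x\in X^j$ has $dx\in\Lambda X^1$. Then $dx=dw$ with $w\in\Lambda X^1$. The cocycle $x-w$ is not exact, by minimality. So $j>n$. ∎

**Proposition 7.** $\mathcal D_n(M)\subset\mathcal P_n(M)$.

*Proof.* Let $z\in Z_0=\Lambda(U^{\le n})$ be an invariant cocycle of degree $n+2$. Form $Z_{k+1}=Z_k\otimes\Lambda Y_k$ by equivariantly adjoining generators of degrees $1,\dots,n-1$ that kill $H^2(Z_k),\dots,H^n(Z_k)$.

The union $Z_\infty$ is a Sullivan algebra generated in degrees at most $n$, with $H^j=0$ for $2\le j\le n$. It is the tensor product of a minimal algebra and a contractible one [FHT, Theorem 14.9]. The minimal factor is also generated in degrees at most $n$. Lemma 6 therefore gives $H^{\ge2}(Z_\infty)=0$. So $z=dw$, and by semisimplicity we can take $w$ invariant.

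Descending through the stages, we find a finite-dimensional graded submodule $Y\subset\bigoplus Y_k$ such that $w$ and $dY$ lie in $Z_0\otimes\Lambda Y$. Pushing forward along $\varphi$ gives an equivariant differential on $\Omega(\widetilde M)\otimes\Lambda Y$. This descends to a transitive algebroid on $M$ in which $\varphi(z)$ is exact. Apply Proposition 4. ∎

## 6. The upper bound

We map an arbitrary transitive algebroid into one of a special form, and then compute what the special ones kill.

Let $Y$ be a semisimple flat bundle placed in degree $j\ge1$, and let $\tau\in T^{j+1}\otimes Y^*$ be a cocycle. The *elementary extension* of degree $j$ is $T[Y]=T\otimes\Lambda Y$, with $Qy=\tau(y)$ for local parallel sections $y$. The cocycle $\tau$ becomes exact in $T[Y]\otimes Y^*$.

A **tower** is an algebra
$$T=T_0[Y_1]\cdots[Y_k],\qquad1\le|Y_1|\le\dots\le|Y_k|\le n-1,$$
where $T_0$ is the cochain algebra of a transitive Lie algebroid with semisimple (possibly zero) isotropy. A *representation* of $T$ is a bundle $K$ with a flat connection $K\to T^1\otimes K$.

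We twice use the following principle. Suppose a complex filtered by form degree on $M$ has an exact fibre complex at every point. Then it is exact, since the filtration is finite and its graded pieces are exact complexes of vector bundles.

**Lemma 8.** *Let $2\le r\le n$, and let $T$ be a tower whose elementary extensions have degree at most $r-1$. For any representation $K$, each class in $H^r(T;K)$ dies after finitely many elementary extensions of degree $r-1$.*

*Proof.* Induct on the rank of $K$. If $K$ has a proper nonzero subrepresentation $K'$, first kill the image of the class in $H^r(T;K/K')$. The class then comes from one with coefficients in $K'$, which we kill next. So assume $K$ is irreducible.

The subalgebra of $T$ generated in degrees at most 1 is the cochain algebra of a transitive Lie algebroid. Its isotropy $\mathfrak k$ is an iterated central extension of a semisimple Lie algebra $\mathfrak s$. By the theorems of Levi and Weyl, $\mathfrak k=\mathfrak s\times\mathfrak n$ with $\mathfrak n$ nilpotent. Parallel transport along a splitting shows that $K^{\mathfrak k}$ is a subrepresentation. So there are two cases.

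If $K^{\mathfrak k}=K$, then $K$ is an irreducible flat bundle on $M$. One elementary extension, with $Y=K^*$, kills the class.

If $K^{\mathfrak k}=0$, then at each point the Hochschild–Serre and Whitehead theorems give
$$H(\mathfrak k;K)=H(\mathfrak s)\otimes H(\mathfrak n;K^{\mathfrak s}).$$
This vanishes, because a finite-dimensional module over a nilpotent Lie algebra with no invariants has no cohomology [Di]. Filtering by polynomial degree in the remaining generators shows that the fibre complex of $T\otimes K$ is exact. Hence $H(T;K)=0$. ∎

**Proposition 9.** *Every transitive algebroid $\mathcal A=\Omega\otimes\Lambda V$ admits a dg $\Omega$-algebra map to a tower.*

*Proof.* **Setup.** For a graded $\Omega$-algebra map $s:\mathcal A\to T$, put $F_s=sQ-Qs$. On $V$ this is a bundle map, and we want it to vanish.

In $T\otimes_\Omega\mathcal A$, replace the generators $v$ by $v-s(v)$. In the new generators,
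$$Qv=F_s(v)+\sum_{i\ge0}D_iv+(\text{terms in }T\otimes\Lambda^{\ge2}V),\qquad D_i:V^j\to T^i\otimes V^{j+1-i}.$$
Here $D_0$ is a bundle map independent of $s$ and $T$, and $D_1$ is a $T$-connection. Extend $F_s$ $T$-linearly, with Koszul signs. The part of $Q^2v=0$ of polynomial degree 0 is
$$QF_s(v)+\sum_iF_s(D_iv)=0.\tag{6}$$

In the part of polynomial degree 1, the terms involving $F_s$ have $T$-degree at least 2. So
$$D_0^2=0,\qquad D_0D_1+D_1D_0=0.$$
Taking $T=\Omega$ shows that $D_0$ is parallel, hence of constant rank. If $F_s$ vanishes on $V^1$, those terms have $T$-degree at least 3, and we also get
$$D_1^2+D_0D_2+D_2D_0=0.$$
In that case $D_1$ makes the cohomology bundles $\mathcal H^j$ of $(V,D_0)$ into representations of $T$.

Adding a bundle map $\beta:V^{j+1}\to T^{j+1}$ to $s$ changes $F_s|_{V^{\le j}}$ only by $\beta D_0$ on $V^j$. Since $D_0$ has constant rank, we obtain:

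(∗) *If $F_s$ vanishes on $V^{<j}$ and on $V^j\cap\ker D_0$, we can change $s$ so that $F_s$ vanishes on $V^{\le j}$.*

**Degree 1.** Put $E=\Omega^1\oplus(V^1\cap\ker D_0)$. For $e\in E$ we have $Qe\in\Lambda^2\mathcal A^1$. The component of $Q^2e=0$ in $V^2\otimes\mathcal A^1$ shows that $Qe\in\Lambda^2E$. So $\Lambda E$ is the cochain algebra of a transitive Lie algebroid $A$.

The isotropy of $A$ is a locally trivial bundle of Lie algebras. Its radical $\mathfrak r$ and the terms $\mathfrak r^{(i)}$ of the derived series of $\mathfrak r$ are ideals of $A$. Let $T_0$ be the cochain algebra of $A/\mathfrak r$, and start with its identity map.

Each $A/\mathfrak r^{(i+1)}\to A/\mathfrak r^{(i)}$ is an abelian extension. A dg map from the cochains of $A/\mathfrak r^{(i)}$ to $T$ extends over it exactly when the image of the extension class in $H^2(T;\mathfrak r^{(i)}/\mathfrak r^{(i+1)})$ vanishes. Lemma 8 arranges this by extensions of degree 1.

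After finitely many steps we have a dg map $\Lambda E\to T$. Extend it to a graded map $s$ on $\mathcal A$ and apply (∗). Now $F_s$ vanishes on $V^1$.

**Degree $j$, for $2\le j\le n-1$.** Suppose $F_s$ vanishes on $V^{<j}$, and the elementary extensions used so far have degree less than $j$.

Equation (6) on $V^{j-1}$ shows that $F_s$ vanishes on $D_0V^{j-1}$. So it induces a map $\mathcal H^j\to T^{j+1}$. Equation (6) on $V^j\cap\ker D_0$ says that this map is a cocycle in $T^{j+1}\otimes(\mathcal H^j)^*$.

Since $j+1\le n$, Lemma 8 applies. After extensions of degree $j$, there is $\alpha:\mathcal H^j\to T^j$ with
$$F_s+\alpha D_1-Q\alpha=0\quad\text{on }V^j\cap\ker D_0.\tag{7}$$
Pull $\alpha$ back to $V^j\cap\ker D_0$ and extend it to $V^j$. In the recentred generators, define $s'$ to be $\alpha$ on $V^j$ and zero on the other $V^i$.

For $v\in V^{\le j}$, the element $Qv$ has degree at most $j+1<2j$, so $s'$ kills its nonlinear terms. Hence $F_{s'}$ vanishes on $V^{<j}$, because $\alpha D_0=0$. It vanishes on $V^j\cap\ker D_0$ by (7). Apply (∗).

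After the step $j=n-1$, we have a dg map. ∎

**End of the proof of Theorem B.** Let $n$ be odd and $c\in\mathcal P_n(M)$. By Propositions 4 and 9, some tower $T$ kills $c$.

*Step 1: the semisimple stage.* Let $\mathfrak s$ be the typical isotropy of $T_0$. Since $\operatorname{Der}\mathfrak s=\mathfrak s$, the Lie algebroid of $T_0$ is the Atiyah algebroid of a principal $\operatorname{Aut}(\mathfrak s)$-bundle.

The ring of invariant polynomials on $\mathfrak s$ is a polynomial ring, and $\operatorname{Aut}(\mathfrak s)$ acts on it through its finite group of components. Choose a stable graded space of free generators. Let $\Pi$ be this space, with polynomials of degree $k$ placed in degree $2k-1$. Then **$\Pi$ is concentrated in odd degrees, and $\pi$ acts on it through a finite group.**

The Chern–Simons forms of a connection define a dg map $\Omega\otimes\Lambda\Pi\to T_0$. The differential of the source sends $\Pi$ to the corresponding Chern–Weil forms. By the Cartan–Chevalley transgression theorem [GHV, Ch. V–VI], the fibre restrictions of the Chern–Simons forms freely generate $H(\mathfrak s)$. So the map is a quasi-isomorphism on fibres. By the filtration principle applied to its cone, it is a quasi-isomorphism with any flat coefficients. By (5),
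$$(\Omega\otimes\Lambda\Pi)^{ss}\to T_0^{ss}$$
is a quasi-isomorphism.

*Step 2: a model of the tower.* For any elementary extension, Chevalley's theorem gives $T'[Y]^{ss}=T'^{ss}\otimes\Lambda Y$, where $Y$ on the right is the monodromy module.

Suppose $\psi:Z\to T'^{ss}$ is an equivariant quasi-isomorphism, with $Z$ semisimple. Choose equivariant maps $\tau':Y\to Z$ and $\beta:Y\to T'^{ss}$ with $d\tau'=0$ and $\psi\tau'=\tau+Q\beta$. Put $dy=\tau'(y)$ and $\psi(y)=y+\beta(y)$. Filtering by polynomial degree in $Y$ shows that $Z\otimes\Lambda Y\to T'[Y]^{ss}$ is a quasi-isomorphism.

Apply this first to the homogeneous pieces of $\Pi$, and then to $Y_1,\dots,Y_k$. We obtain an equivariant quasi-isomorphism
$$Z=\Lambda(U\oplus\Pi\oplus Y)\to T^{ss}$$
extending $\varphi$, with $d\Pi\subset\Lambda U$ and $Y=Y^{\le n-1}$.

*Step 3: the killed class.* Represent $c$ by $\varphi(z)$, where $z\in\Lambda U$ is an invariant cocycle. Then $z=dw$ for an invariant $w\in Z^{n+1}$.

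Since $n+1$ is even, the only generators of $Z$ of degree $n+1$ are those of $U^{n+1}$. Subtract the linear part $u\in U^{n+1}$ from $w$, and $du$ from $z$. We may then assume that $w$ lies in the graded subalgebra $Z_{(n)}$ generated in degrees at most $n$.

The differential of a generator of degree at most $n$ lies in $Z_{(n)}$, except possibly on $\Pi^n$. There it has a linear part $\ell:\Pi^n\to U^{n+1}$. Since $z=dw$ lies in $\Lambda U$, it follows that
$$z\in\Lambda(U^{\le n})\oplus\big(U^1\otimes\ell(\Pi^n)\big).$$
Choose a submodule of $\Pi^n$ complementary to $\ker\ell$, with basis $t_i$. We can write uniquely
$$z=z'+\sum_ia_i\,dt_i,\qquad z'\in\Lambda(U^{\le n}),\quad a_i\in U^1.$$
By uniqueness, $z'$ and $\sum a_i\otimes t_i$ are invariant.

The component of $dz=0$ involving $U^{n+1}$ is $\sum da_i\,\ell(t_i)=0$. So every $da_i$ vanishes, and then $dz'=0$. Thus $[\varphi(z')]\in\mathcal D_n(M)$.

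The kernel of the action of $\pi$ on $\Pi$ has finite index. It fixes each $t_i$, hence each $a_i$. So $\varphi(a_i)$ and $\varphi(dt_i)$ are closed forms on a finite cover $q:M'\to M$. The sum of their products descends to $M$. Therefore
$$c-[\varphi(z')]=\frac1{\deg q}\sum_iq_*\big([\varphi(a_i)]\cdot[\varphi(dt_i)]\big)\in\mathcal T_n(M).$$
Together with §5, this proves Theorem B. ∎

## 7. Proof of Corollary C, and sharpness

**Part 1.** Theorem B gives $\mathcal P_n(S^{n+2})=0$. If $\mathcal A$ kills $c$ and $f:S^{n+2}\to M$ is smooth, then $\Omega(S^{n+2})\otimes_\Omega\mathcal A$ kills $f^*c$. So $f^*c=0$ by Proposition 4.

If $\pi$ is finite, $\Lambda U$ is the minimal model of $\widetilde M$. Then $U^1=0$ and $U^{n+2}=\operatorname{Hom}(\pi_{n+2}(M),\mathbb R)$. Evaluating a class on $\pi_{n+2}(M)$ gives the linear part of a representing cocycle [FHT]. If this part vanishes, the cocycle lies in $\Lambda(U^{\le n})$ for degree reasons.

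**Part 2.** By Theorem A, we must decide when $\mathcal P_n(M)=0$.

If a finite cover has $b_1>0$, Poincaré duality on that cover gives $\mathcal T_n\ne0$.

If $H^j(M;L)\ne0$ for some $2\le j\le n$, we may take $L$ irreducible. Duality gives $a\in H^j(M;L)$ and $b\in H^{n+2-j}(M;L^*)$ with $a\cdot b\ne0$. An elementary extension of $\Omega$ of degree $j-1$ kills $a$, hence also $a\cdot b$. So $\mathcal P_n\ne0$.

If neither happens, then $\mathcal T_n=0$. By (5), $H^j(\Lambda U)=0$ for $2\le j\le n$, so Lemma 6 gives $\mathcal D_n=0$. ∎

**Both summands in Theorem B are needed.** Let $n$ be odd. On $S^2\times S^n$ we have $\mathcal T_n=0$ and $\mathcal D_n=H^{n+2}$. On $S^1\times S^{n+1}$ we have $\mathcal D_n=0$ by Lemma 6, and $\mathcal T_n=H^{n+2}$.

**Finiteness cannot be dropped from Corollary C(1).** Higman's group is finitely presented, infinite and acyclic, and has no nontrivial finite quotient. By [Ke], it is the fundamental group of a homology $(n+2)$-sphere $\Sigma$. Finitely generated linear groups are residually finite, so every flat bundle on $\Sigma$ is trivial. Corollary C(2) gives $\mathcal P_n(\Sigma)=0$. Yet the volume class vanishes on $\pi_{n+2}(\Sigma)$, because the universal cover is noncompact.

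## References

* [Br] P. Bressler, *The first Pontryagin class*, Compositio Math. 143 (2007), 1127–1163.
* [CSX] Z. Chen, M. Stiénon, P. Xu, *On regular Courant algebroids*, arXiv:0909.0319.
* [Cu] M. Cueca, *The geometry of graded cotangent bundles*, arXiv:1905.13245.
* [Di] J. Dixmier, *Cohomologie des algèbres de Lie nilpotentes*, Acta Sci. Math. Szeged 16 (1955).
* [FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.
* [FRS] D. Fiorenza, C. Rogers, U. Schreiber, *A higher Chern–Weil derivation of AKSZ σ-models*, arXiv:1108.4378.
* [GHV] W. Greub, S. Halperin, R. Vanstone, *Connections, Curvature, and Cohomology*, vol. III, Academic Press, 1976.
* [Ke] M. Kervaire, *Smooth homology spheres and their fundamental groups*, Trans. AMS 144 (1969).
* [KPT] L. Katzarkov, T. Pantev, B. Toën, *Algebraic and topological aspects of the schematization functor*, arXiv:math/0503418.
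* [KS] A. Kotov, T. Strobl, *Characteristic classes associated to Q-bundles*, arXiv:0711.4106.
* [LS] J. Liu, Y. Sheng, *QP-structures of degree 3 and CLWX 2-algebroids*, arXiv:1602.01127.
* [Pr] J. Pridham, *Pro-algebraic homotopy types*, arXiv:math/0606107.
* [PS] B. Pym, P. Safronov, *Shifted symplectic Lie algebroids*, arXiv:1612.09446.
* [Ro] D. Roytenberg, *On the structure of graded symplectic supermanifolds and Courant algebroids*, arXiv:math/0203110.
* [Še] P. Ševera, *Some title containing the words "homotopy" and "symplectic", e.g. this one*, arXiv:math/0105080.
* [Sh] Y. Sheng, *The first Pontryagin class of a quadratic Lie 2-algebroid*, arXiv:1807.11789.
* [Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977).
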